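\documentclass[10pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MC}{\operatorname{MC}_\varepsilon(\Gamma,T)}
\newcommand{\Tube}{\operatorname{Tube}_\varepsilon(\Gamma)}

\title{A short proof of the asymptotics of motion planning complexity with drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Motta and Prandi on the cost of tracking a curve, inside a thin tube and in prescribed time, by a control-affine system of co-rank one and step $2$. The lower bound comes from integrating one differential inequality, and the upper bound from an explicit helix. We use neither the maximum principle nor a genericity argument. When the drift is too slow, the original statement needs two corrections, which we make. The same two bounds give the logarithmic asymptotics at Martinet points in dimension $3$, with a remainder estimate.
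\end{abstract}

\tableofcontents

\section{Introduction}

Consider, on a manifold $M$, the control-affine system
\begin{equation}\label{eq:sys}
\dot q=X_0(q)+\sum_{j=1}^m u_jX_j(q),\qquad u\in\R^m,
\end{equation}
and a curve $\Gamma$ from $q_1$ to $q_2$, chosen for instance to avoid some obstacles. In general $\Gamma$ is not a trajectory, and one asks how much control is needed to stay close to it. Let $d$ be the sub-Riemannian distance defined by $X_1,\dots,X_m$, and let $\Tube=\{d(\Gamma,\cdot)\le\eps\}$. Given $T>0$, call \emph{competitor} a trajectory with control $u\in L^\infty([0,T];\R^m)$ that goes from $q_1$ to $q_2$ in time $T$ inside $\Tube$. The \emph{complexity} of $\Gamma$ is
\[
\MC=\frac1\eps\inf J(u),\qquad J(u)=\int_0^T|u|\,dt,
\]
where the infimum runs over all competitors.

For systems without drift, the order of growth of the complexity as $\eps\to0$ was found by Jean \cite{Jean03}. In co-rank one, exact constants are due to Romero-Mel\'endez, Gauthier and Monroy-P\'erez \cite{RGM} and to Gauthier and Zakalyukin \cite{GZ}; see the survey \cite{BG}. For systems with drift, Jean and Prandi \cite{JP} obtained orders of growth, and Motta and Prandi \cite{MP} obtained exact constants in co-rank one. Our purpose is to give a simpler proof of the results of \cite{MP}.

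\subsection{Setting and main results}

The manifold $M$ is connected, of dimension $n\ge3$, and all data are smooth. Let $\Delta=\operatorname{span}\{X_1,\dots,X_m\}$, with the norm $|v|_g=\min\{|u|:\sum u_jX_j=v\}$. Our standing assumptions are those of \cite{MP}.
\begin{itemize}
\item[\textbf{(H0)}] The distribution $\Delta$ is bracket generating.
\item[\textbf{(H1)}] Its rank is $n-1$ everywhere.
\item[\textbf{(H2)}] $\Gamma$ is a compact embedded arc transverse to $\Delta$, oriented from $q_1$ to $q_2$.
\end{itemize}
Fix a one-form $\omega$ near $\Gamma$ which has kernel $\Delta$ and is positive in the direction of $\Gamma$. Parametrize $\Gamma$ by $z\in[0,S]$ so that $\omega(\Gamma')=1$. We identify $\Gamma$ with $[0,S]$, so that $\int_\Gamma f\omega=\int_0^Sf\,dz$. Along $\Gamma$, set
\[
a=\omega(X_0),\qquad X_0^\Delta=X_0-a\Gamma',\qquad \alpha=\max\omega([V,W]),
\]
the maximum being over local unit sections $V,W$ of $\Delta$. The time that the tangential part of the drift takes to cover $\Gamma$ is
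\[
T_\Gamma=\int_0^S\frac{dz}{a}\quad\text{if $a>0$ on $\Gamma$},\qquad T_\Gamma=+\infty\quad\text{otherwise}.
\]
The main theorem requires one more assumption.
\begin{itemize}
\item[\textbf{(H3)}] $\Delta$ has step $2$ along $\Gamma$; equivalently, $\alpha>0$.
\end{itemize}

\begin{thm}[Step 2 case; {\cite[Theorem 1.2]{MP}}, corrected]\label{thm:main}
Assume \textbf{(H0)}--\textbf{(H3)}, and let $\eps\to0$.
\begin{itemize}
\item[(i)] If $T>T_\Gamma$, then
\[
\eps^2\MC\to2(T-T_\Gamma)\min_\Gamma\frac a\alpha.
\]
\item[(ii)] If $T=T_\Gamma$, then
\[
\eps\MC\to\int_\Gamma\frac{|X_0^\Delta|_g}{a}\,\omega.
\]
\item[(iii)] If $T<T_\Gamma$ and $\max a>0$, there are $H>0$ and a measurable $\Omega\subset\Gamma$ with
\begin{equation}\label{eq:Omega}
\{a>H\alpha\}\subset\Omega\subset\{a\ge H\alpha\},\qquad\int_\Omega\frac\omega a=T.
\end{equation}
For any such choice, $\Omega$ and $\Gamma\setminus\Omega$ have positive measure, and
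\[
\eps^2\MC\to2\int_{\Gamma\setminus\Omega}\frac\omega\alpha.
\]
\item[(iv)] If $a\le0$ on $\Gamma$, so that $T<T_\Gamma=+\infty$, then
\[
\eps^2\MC\to2\left(\int_\Gamma\frac\omega\alpha+T\min_\Gamma\frac{|a|}\alpha\right).
\]
\end{itemize}
\end{thm}

The strategies behind these formulas were identified in \cite{MP}. In (i) one follows the drift and spends the spare time where $|a|/\alpha$ is least. In (ii) one only cancels $X_0^\Delta$. In (iii) one follows the drift on $\Omega$ and crosses the rest almost instantly. In (iv) one crosses all of $\Gamma$ almost instantly, except for a stop where $|a|/\alpha$ is least.

\begin{rem}\label{rem:corr}
The statement differs from that of \cite{MP} in two places. There, the last term in (iv) has a minus sign, and $\Omega$ is always a strict superlevel set of $a/\alpha$. The second difference matters only if $\{a=H\alpha\}$ has positive measure. Appendix~\ref{app} shows that both changes are necessary.
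\end{rem}

In dimension $3$, assumption \textbf{(H3)} can fail in a stable way. Put
\[
\Sigma=\{z\in[0,S]:\alpha(z)=0\},\qquad\Sigma^-=\{z\in\Sigma:a(z)\le0\}.
\]
For $n=3$, we say that $(\Delta,\Gamma)$ is of \emph{generic type} if $\Sigma$ is finite and $\Delta$ has step $3$ at its points, the \emph{Martinet points}.

\begin{thm}[{cf.\ \cite[Theorem 1.8]{MP}}]\label{thm:martinet}
Let $n=3$ and let $(\Delta,\Gamma)$ be of generic type.
\begin{itemize}
\item[(a)] If $\Sigma^-=\varnothing$, statements (i)--(iv) remain true.
\item[(b)] Let $\Sigma^-=\{z_1,\dots,z_r\}\subset(0,S)$ with $r\ge1$. For an orthonormal frame $X_1,X_2$, put
\[
\kappa_i=\left|\frac{d}{dz}\Big|_{z=z_i}\omega([X_1,X_2])(\Gamma(z))\right|,
\]
and suppose that $\kappa_i>0$ for all $i$. Then
\[
\MC=\frac{|\log\eps|}{\eps^2}\sum_{i=1}^r\frac4{\kappa_i}+O(\eps^{-2}).
\]
If some $z_i$ is instead an endpoint of $\Gamma$, its coefficient is $2/\kappa_i$.
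\end{itemize}
\end{thm}

The only earlier proof of Theorem~\ref{thm:main} that we know is the one in \cite{MP}. It perturbs the data to make them generic, applies a normal form, and reduces the problem in two stages to a scalar one. It then shows that scalar trajectories can be taken monotone, with controls of one sign. Finally it applies the Pontryagin Maximum Principle with bounded controls and lets the bound tend to infinity.

We replace these steps by two direct bounds on the limit of $\frac12\eps^2\MC$. It is at least $\int p\,dz-HT$ whenever $\alpha|p|\le1$ and $ap\le H$. It is at most $\int|1-a\tau|/\alpha\,dz$ whenever $\tau\ge0$ and $\int\tau\,dz=T$. In each case we write down $p$, $H$ and $\tau$ for which the bounds meet. Since the lower bound applies to every competitor, nothing has to be proved about the shape of good controls.

The tools are classical. The estimate for the speed along $\Gamma$ and the helix on the boundary of the tube come from the driftless theory \cite{RGM,GZ,BG}. The lower bound is a calibration argument, and the choice of $\Omega$ is that of the bathtub principle \cite[Theorem 1.14]{LL}. Motions that take no time are handled by the graph completions of impulsive control \cite{BR}. Lemma~\ref{lem:nogap} is an elementary result of ``no infimum gap'' type, cf.\ \cite{MRV}; related time rescalings are used in \cite{Prandi,MP}.

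Section~\ref{sec:prelim} introduces coordinates and proves (ii). Section~\ref{sec:bounds} establishes the two bounds, and Section~\ref{sec:proof} matches them. Section~\ref{sec:martinet} treats Martinet points.

\section{Preliminaries and adapted coordinates}\label{sec:prelim}

In this section and the next we assume only \textbf{(H0)}--\textbf{(H2)}. Throughout, $\eps$ is small.

\subsection{Coordinates in the tube}

The least cost of a given trajectory is $\int|\dot q-X_0|_g\,dt$, and $\Delta$ is trivial near the arc $\Gamma$. We may therefore assume that $m=n-1$ and that $X_1,\dots,X_m$ are orthonormal near $\Gamma$. Prolong $\Gamma$ slightly, keeping $\omega(\Gamma')=1$. The map
\[
\R^m\times\R\ni(\xi,z)\longmapsto e^{\sum\xi_jX_j}(\Gamma(z))
\]
is injective on $\{0\}\times[0,S]$ and has invertible differential there. It thus gives coordinates on a compact neighbourhood of $\Gamma$. On the axis $\xi=0$ we have $X_j=\partial_{\xi_j}$, and each ray $s\mapsto(s\xi,z)$ is horizontal with speed $|\xi|$. Let $b(z)\in\R^m$ be the vector of components of $X_0^\Delta$.

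Dividing $\omega$ by $\omega(\partial_z)$, which equals $1$ on the axis, changes neither $a$ nor $\alpha$. So we may write
\[
\omega=dz-\langle\ell(\xi,z),d\xi\rangle.
\]

\begin{lem}\label{lem:taylor}
We have $\ell(\xi,z)=\frac12A(z)\xi+O(|\xi|^2)$, where $A(z)$ is smooth, skew-symmetric, and of operator norm $\alpha(z)$.
\end{lem}

\begin{proof}
Since $\ell(0,z)=0$, the expansion is Taylor's formula. Since rays are horizontal, $\langle\ell,\xi\rangle=0$, so $A$ is skew-symmetric. If sections $V,W$ of $\Delta$ have components $v,w$ at a point of the axis, then $\omega([V,W])=-d\omega(V,W)=\langle Av,w\rangle$ there. Hence $\alpha=\|A\|$.
\end{proof}

It is convenient to let the clock stop. An \emph{extended trajectory} is a Lipschitz curve on a compact interval that solves
\[
q'=\tau X_0(q)+\sum_ju_jX_j(q),\qquad\tau,u\in L^\infty,\quad\tau\ge0.
\]
Its \emph{duration} is $\int\tau$ and its \emph{cost} is $\int|u|$. Trajectories of \eqref{eq:sys} have $\tau=1$, and horizontal curves have $\tau=0$. Given $\tau$, a Lipschitz curve $q=(\xi,z)$ is an extended trajectory if and only if $\omega(q'-\tau X_0)=0$, that is,
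\begin{equation}\label{eq:z}
z'=\tau\,\omega(X_0)+\langle\ell,\xi'\rangle.
\end{equation}
Its control then satisfies
\begin{equation}\label{eq:xi}
\xi'=\tau b(z)+u+O\big(|\xi|(\tau+|u|)\big).
\end{equation}

When we evaluate a function on $[0,S]$ along a competitor, we continue it by constants beyond the endpoints.

\begin{lem}\label{lem:tube}
There is $C_0>0$, independent of $\eps$, such that every competitor satisfies, almost everywhere,
\begin{gather}
|\xi|\le2\eps,\qquad|\dot\xi-b(z)-u|\le C_0\eps(1+|u|),\notag\\
|\dot z-a(z)|\le C_0\eps+\frac\eps2\big(\alpha(z)+C_0\eps\big)|u|.\label{eq:speed}
\end{gather}
\end{lem}

\begin{proof}
Along a horizontal curve of unit speed starting on $\Gamma$, equations \eqref{eq:z} and \eqref{eq:xi} give $|\xi'|\le1+O(|\xi|)$ and $z'=O(|\xi|)$. So the tube lies in the chart, and its points satisfy
\[
|\xi|\le\eps+O(\eps^2),\qquad\operatorname{dist}(z,[0,S])=O(\eps^2).
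\]
As $a,b,\alpha$ are Lipschitz, continuing them by constants changes them by $O(\eps^2)$ in the tube. Hence $\omega(X_0)=a(z)+O(\eps)$ there, and $|\ell|\le\frac\eps2\alpha(z)+O(\eps^2)$ by Lemma~\ref{lem:taylor}. Insert these bounds in \eqref{eq:xi} and \eqref{eq:z} with $\tau=1$.
\end{proof}

\subsection{From extended trajectories to competitors}

We use two standard consequences of \textbf{(H0)}, both part of the usual proof of the Chow--Rashevskii theorem \cite[Section 3.2]{ABB}; see also \cite{Krener}. First, $d$ is continuous. Second, for every $\eta>0$ there are indices $j_1,\dots,j_n$ and a point $\bar\sigma\in\R^n$, with $\sum|\bar\sigma_i|<\eta$, at which the map
\[
\psi(\sigma)=e^{\sigma_nX_{j_n}}\circ\dots\circ e^{\sigma_1X_{j_1}}(q_1)
\]
has invertible differential. (One adds flows one at a time. The $X_j$ cannot all be tangent to a submanifold of dimension less than $n$, so each new flow can be chosen to raise the rank.)

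\begin{lem}\label{lem:nogap}
If an extended trajectory of duration $T$ and cost $J$ joins $q_1$ to $q_2$ in the open tube $\{d(\Gamma,\cdot)<\eps\}$, then $\eps\MC\le J$.
\end{lem}

\begin{proof}
Take $0<\eta<\eps$, and $\psi,\bar\sigma$ as above. In front of the given controls insert $2n$ constant controls, each on a unit interval and with $\tau=0$. They run the flows in $\psi$ for times $\sigma_1,\dots,\sigma_n$, and then in reverse order for times $-\bar\sigma_n,\dots,-\bar\sigma_1$. On the whole resulting interval $[0,L]$, replace $\tau$ by
\[
\tau_\delta=(1-\delta)\tau+\delta T/L,
\]
whose integral is still $T$. The endpoint $E(\sigma,\delta)$ of the solution starting at $q_1$ is smooth near $(\bar\sigma,0)$.

At $(\bar\sigma,0)$ the inserted piece is a loop in the open tube, so $E(\bar\sigma,0)=q_2$. Moreover, $E(\cdot,0)$ is $\psi$ followed by a local diffeomorphism. The implicit function theorem gives $\sigma(\delta)\to\bar\sigma$ with $E(\sigma(\delta),\delta)=q_2$. For small $\delta>0$, the corresponding curve stays in the open tube and costs less than $J+2\eta$. Since $\tau_\delta\ge\delta T/L$, the change of parameter $t=\int\tau_\delta$ turns it into a competitor, with bounded control $u/\tau_\delta$ and the same cost. Let $\eta\to0$.
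\end{proof}

\subsection{The critical time: proof of Theorem \ref{thm:main}(ii)}

Let $T=T_\Gamma$, so that $a>0$. The curve $\xi=0$, $\dot z=a(z)$ is a competitor, with control $-b(z)$ and cost $B=\int_0^S|b|/a\,dz$.

Conversely, consider any competitor with $J(u)\le B$. By Lemma~\ref{lem:tube}, both $\dot\xi-b(z)-u$ and $\dot z-a(z)$ are $O(\eps)$ in $L^1$. Fix $\eta>0$ and set $\phi=b/(|b|+\eta)$. This function is Lipschitz, with $|\phi|\le1$ and $\langle\phi,b\rangle\ge|b|-\eta$. Since $|\xi|\le2\eps$ and $\dot z$ is bounded in $L^1$, integration by parts gives $\int_0^T\langle\phi(z),\dot\xi\rangle\,dt=O(\eps)$. Therefore
\begin{align*}
J(u)\ge-\int_0^T\langle\phi(z),u\rangle\,dt
&=\int_0^T\langle\phi,b\rangle(z)\,dt+O(\eps)\\
&=\int_0^T\frac{\langle\phi,b\rangle}{a}(z)\,\dot z\,dt+O(\eps)
=\int_0^S\frac{\langle\phi,b\rangle}{a}\,dz+O(\eps).
\end{align*}
The last integral is at least $B-\eta T$. Letting $\eps\to0$ and then $\eta\to0$, we get $\eps\MC\to B$. \qed

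\section{Step 2 case: two bounds on the complexity}\label{sec:bounds}

The remaining cases rest on the following two statements.

\begin{prop}[Lower bound]\label{prop:lower}
Let $p\in C([0,S])$ and $H\in\R$ satisfy $\alpha|p|\le1$ and $ap\le H$. Then
\[
\liminf_{\eps\to0}\frac{\eps^2}2\MC\ge\int_0^Sp\,dz-HT.
\]
\end{prop}

\begin{prop}[Upper bound]\label{prop:upper}
Let $\tau\in L^\infty([0,S])$ satisfy $\tau\ge0$ and $\int_0^S\tau\,dz=T$. If $\Sigma\ne\varnothing$, assume also that $a\tau=1$ near $\Sigma$. Then
\[
\limsup_{\eps\to0}\frac{\eps^2}2\MC\le\int_{[0,S]\setminus\Sigma}\frac{|1-a\tau|}\alpha\,dz.
\]
\end{prop}

One should read $\tau\,dz$ as the time spent between heights $z$ and $z+dz$, and $H$ as the value of a unit of time.

\subsection{Proof of Proposition \ref{prop:lower}}

A competitor has $z(0)=0$ and $z(T)=S$. For any continuous $p$, inequality \eqref{eq:speed} therefore gives
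\begin{equation}\label{eq:calib}
\int_0^Sp\,dz=\int_0^Tp(z)\dot z\,dt
\le T\max\big(ap+C_0\eps|p|\big)+\frac\eps2J(u)\max\big((\alpha+C_0\eps)|p|\big).
\end{equation}
Under our hypotheses, the two maxima are at most $H+O(\eps)$ and $1+O(\eps)$. Take the infimum over competitors and let $\eps\to0$. \qed

\subsection{Proof of Proposition \ref{prop:upper}}

\begin{lem}[Helix]\label{lem:helix}
There is $C_1>0$ such that the following holds for all small $\rho>0$. Let $e_1,e_2\in\R^m$ be orthonormal, and suppose that $\beta:=|\langle Ae_1,e_2\rangle|>C_1\rho$ on $[s_0,s_1]\subset[0,S]$. Let $\tau\ge0$ be bounded and measurable. Then $\Gamma(s_0)$ is joined to $\Gamma(s_1)$, within distance $\rho$ of $\Gamma$, by an extended trajectory of duration $\int_{s_0}^{s_1}\tau\,dz$ and cost at most
\[
2\rho+\frac2\rho\int_{s_0}^{s_1}\frac{|1-a\tau|+C_1\rho(1+\tau)}{\beta-C_1\rho}\,dz.
\]
\end{lem}

\begin{proof}
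Use $z$ as the parameter and put $\xi=\rho(e_1\cos\theta+e_2\sin\theta)$, with $\theta=\theta(z)$. Equation \eqref{eq:z} becomes
\[
\langle\ell,\partial_\theta\xi\rangle\,\theta'=1-\tau\,\omega(X_0),
\qquad\text{where}\qquad
\langle\ell,\partial_\theta\xi\rangle=\frac{\rho^2}2\big(\langle Ae_1,e_2\rangle+O(\rho)\big)
\]
by Lemma~\ref{lem:taylor}. For $C_1$ large, the coefficient of $\theta'$ does not vanish. This scalar equation is smooth and periodic in $\theta$, and bounded and measurable in $z$, so it has a Lipschitz solution on all of $[s_0,s_1]$. For a constant $C$ depending only on the system and the chart, this equation and \eqref{eq:xi} give
\[
|\xi'|=\rho|\theta'|\le\frac2\rho\,\frac{|1-a\tau|+C\rho\tau}{\beta-C\rho},
\qquad|u|\le(1+C\rho)|\xi'|+C\tau.
\]
As $a$ and $\beta$ are bounded, this yields the integral term for $C_1$ large. Every point of the helix is joined to $\Gamma$ by a horizontal ray of length $\rho$. Adding the rays at its two ends costs $2\rho$ and takes no time.
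\end{proof}

Now fix $\eta>0$. At a point $z_0\notin\Sigma$, choose a unit vector $e_1$ with $|A(z_0)e_1|=\alpha(z_0)$, and let $e_2=A(z_0)e_1/\alpha(z_0)$. This pair is orthonormal and has $\beta(z_0)=\alpha(z_0)$. By compactness, we can thus cut $[0,S]$ into finitely many closed intervals, independent of $\eps$, each of one of two kinds.
\begin{itemize}
\item On the first kind, $a\tau=1$. There we follow $\Gamma$ itself, with $u=-\tau b$, at cost $O(1)$.
\item On the second kind, $0<\alpha\le(1+\eta)\beta$ for a fixed pair $e_1,e_2$. There we use Lemma~\ref{lem:helix} with $\rho=\eps-\eps^2$.
\end{itemize}
The concatenation joins $q_1$ to $q_2$ in the open tube and has duration $T$. Its cost $J$ satisfies
\[
\frac\eps2J\le(1+\eta)\int_{[0,S]\setminus\Sigma}\frac{|1-a\tau|}\alpha\,dz+O(\eps).
\]
Apply Lemma~\ref{lem:nogap}, and let $\eps\to0$ and then $\eta\to0$. \qed

\section{Step 2 case: proof of Theorem \ref{thm:main}}\label{sec:proof}

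It remains to prove (i), (iii) and (iv). Under \textbf{(H3)} the set $\Sigma$ is empty, but we use only that
\begin{equation}\label{eq:weak}
\Sigma\text{ is finite and }a>0\text{ on }\Sigma.
\end{equation}
The function $|a|/\alpha$ then attains its minimum $\mu$ at a point $z_*\notin\Sigma$. Take nondegenerate closed intervals $I_k\subset[0,S]\setminus\Sigma$ shrinking to $z_*$, and set $\chi_k=\mathbf 1_{I_k}/|I_k|$. Then $\int\chi_k\,dz=1$ and $\int\chi_k|a|/\alpha\,dz\to\mu$.

\paragraph{Case (i).} Take
\[
p=-\frac\mu a,\qquad H=-\mu,\qquad\tau=\frac1a+(T-T_\Gamma)\chi_k.
\]
The lower bound is $\mu(T-T_\Gamma)$. The upper bound is $(T-T_\Gamma)\int\chi_k\,a/\alpha\,dz$, which tends to the same value as $k\to\infty$.

\paragraph{Case (iv).} Here $\Sigma=\varnothing$. Take
\[
p=\frac1\alpha,\qquad H=-\mu,\qquad\tau=T\chi_k.
\]
The lower bound is $\int dz/\alpha+\mu T$. The upper bound is $\int dz/\alpha+T\int\chi_k|a|/\alpha\,dz$, which again tends to the same value.

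\paragraph{Case (iii).} Consider the measure $\nu=dz/a$ on $\{a>0\}$. Its total mass exceeds $T$. Indeed, the mass is $T_\Gamma$ if $a>0$ everywhere. Otherwise it is infinite, because the Lipschitz function $a$ vanishes at an end of a component of $\{a>0\}$.

For $c>0$, the function $a$ is positive on the compact set $\{a\ge c\alpha\}$, so $1/a$ is bounded there. Thus $F(c)=\nu\{a>c\alpha\}$ is finite and non-increasing, with $F(0+)>T$ and $F(+\infty)=\nu(\Sigma)=0$. The number $H=\inf\{c>0:F(c)\le T\}$ is therefore positive and finite, and
\[
\nu\{a>H\alpha\}=F(H+)\le T\le F(H-)=\nu\{a\ge H\alpha\}.
\]
Since $\nu$ has no atoms, some set $\Omega$ satisfies \eqref{eq:Omega}.

Given any $H$ and $\Omega$ as in \eqref{eq:Omega}, both $\Omega$ and its complement have positive measure, because $0<T<\nu\{a>0\}$. Take
\[
p=\frac1{\max(\alpha,a/H)},\qquad\tau=\frac{\mathbf 1_\Omega}{a}.
\]
These satisfy the hypotheses of the two propositions, since $\Omega$ contains the neighbourhood $\{a>H\alpha\}$ of $\Sigma$. We have $p=H/a$ on $\Omega$ and $p=1/\alpha$ elsewhere. So both bounds equal $\int_{\Gamma\setminus\Omega}dz/\alpha$. \qed

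\section{Distributions of generic type}\label{sec:martinet}

We now prove Theorem~\ref{thm:martinet}. Part (a) is already done, since its hypotheses imply \eqref{eq:weak}.

For (b), note that $\alpha=|\omega([X_1,X_2])|=\kappa_i|z-z_i|+O(|z-z_i|^2)$ near $z_i$. Fix small disjoint closed intervals $U_i$, which are neighbourhoods of the $z_i$ in $[0,S]$, on which $\alpha\ge\kappa_i|z-z_i|/2$. Set
\[
K=\frac{4\max(C_0,C_1)}{\min_i\kappa_i},\qquad V_i=\{z\in U_i:|z-z_i|\ge K\eps\}.
\]
Let $c=C_0$ or $c=-C_1$. On $V_i$ we have $\alpha+c\eps\ge\kappa_i|z-z_i|/4$, so $1/(\alpha+c\eps)$ differs from $1/(\kappa_i|z-z_i|)$ by $O(1+\eps|z-z_i|^{-2})$. Hence
\begin{equation}\label{eq:log}
\int_{V_i}\frac{dz}{\alpha+c\eps}=\frac2{\kappa_i}|\log\eps|+O(1).
\end{equation}
If $z_i$ is an endpoint, $V_i$ has one component instead of two, and its contribution is halved here and below.

\subsection{Lower bound}

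Since $a(z_i)\le0$ and $a$ is Lipschitz, there is $H\ge1$ with $a\le H\alpha$ on every $U_i$. Apply \eqref{eq:calib} to the positive function
\[
p=\frac1{\max(\alpha,a/H)+C_0\eps}.
\]
The two maxima in \eqref{eq:calib} are at most $H$ and $1$, and $p=1/(\alpha+C_0\eps)$ on $V_i$. By \eqref{eq:log},
\[
\frac{\eps^2}2\MC\ge\int_0^Sp\,dz-HT\ge|\log\eps|\sum_i\frac2{\kappa_i}-O(1).
\]

\subsection{Upper bound}

We use the standard H\"older estimate for $d$ \cite{NSW,Jean14}: if the brackets of length at most $3$ span the tangent space at a point, then $d(x,y)\le C|x-y|^{1/3}$ for all $x,y$ in a coordinate neighbourhood of that point.

Fix a bounded $\tau\ge0$ of integral $T$ which vanishes on the $U_i$ and equals $1/a$ near $\Sigma\setminus\Sigma^-$. We build an extended trajectory from three kinds of pieces.
\begin{enumerate}
\item Outside the $U_i$, use the construction in the proof of Proposition~\ref{prop:upper}. It costs $O(1/\eps)$ and has total duration $T$.
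\item On the components of $V_i$, use Lemma~\ref{lem:helix} with $\tau=0$ and $\rho=\eps-\eps^2$. Here $\beta=\alpha$, because $m=2$. By \eqref{eq:log}, the total cost on $V_i$ is at most $4|\log\eps|/(\kappa_i\eps)+O(1/\eps)$.
\item The interval $U_i\setminus V_i$ has length at most $2K\eps$. By the H\"older estimate, we can cut it at $O(\eps^{-2})$ points so that consecutive points are at distance less than $\eps$. Join them by horizontal curves of length less than $\eps$. These lie in the open tube, take no time, and cost $O(1/\eps)$ in total.
\end{enumerate}
Lemma~\ref{lem:nogap}, applied to the concatenation, gives
\[
\eps^2\MC\le|\log\eps|\sum_i\frac4{\kappa_i}+O(1).
\]
This completes the proof of Theorem~\ref{thm:martinet}. \qed

\appendix
\section{Comparison with the original statements}\label{app}

In the two examples below, $M=\R^3$, $X_1=\partial_x-\frac y2\partial_z$, $X_2=\partial_y+\frac x2\partial_z$ and $X_0=a(z)\partial_z$. The curve $\Gamma$ is the segment $[0,1]$ of the $z$-axis, so $\alpha\equiv1$.

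\paragraph{The sign in (iv).} For $|\Omega|=0$, the limit stated in \cite{MP} is $2\big(\int_\Gamma\omega/\alpha-T\min|a|/\alpha\big)$. For $a\equiv-1$ and $T=2$ this equals $-2$, which is impossible; the true limit is $6$. A formula valid both in (iv) and in (iii) when $\{a>H\alpha\}$ is empty is
\[
\lim_{\eps\to0}\eps^2\MC=2\left(\int_\Gamma\frac\omega\alpha-T\max_\Gamma\frac a\alpha\right).
\]
Indeed, in the latter case $H=\max a/\alpha$ and $\int_\Omega\omega/\alpha=HT$.

\paragraph{The set $\Omega$.} In \cite[Lemma 4.3]{MP}, $\Omega=\{a/\alpha>H\}$. The threshold is chosen so that a motion which follows the drift on $\Omega$, and is infinitely fast elsewhere, arrives at time $T$. This agrees with \eqref{eq:Omega} when $\{a=H\alpha\}$ is a null set.

In general, no strict superlevel set gives the right value. Let $a=1$ on $[0,\frac12]$ and $a>1$ on $(\frac12,1]$, and let $T_\Gamma-\frac12<T<T_\Gamma$. By (iii), the limit is $2(T_\Gamma-T)\in(0,1)$. But for every $H$, twice the measure of $\{a\le H\}$ is either $0$ or at least $1$.

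\paragraph{The constants $\kappa_i$.} The condition $\kappa_i>0$ is implicit in \cite[Theorem 1.8]{MP}, whose formula divides by $\kappa_i$. We use the description of $\kappa_i$ as a derivative along $\Gamma$, given in \cite[Remark 1.9]{MP}. Let $Z=[X_1,X_2]$, and let $W$ extend $\Gamma'$ with $\omega(W)=1$. Cartan's formula gives $\kappa_i=|\omega([W,Z])+d\omega(W,Z)|$ at $\Gamma(z_i)$. The minus sign in the corresponding expression of \cite{MP} should be read as a plus.

\end{document}
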